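# Exact miscibility criterion and segregated ground states of dipolar bosonic mixtures in two-dimensional optical lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove macroscopic phase separation in the ground state of the symmetric extended two-species Bose-Hubbard model. The proof applies to the full quantum model at every nonzero hopping and every chemical potential above the vacuum threshold. The immiscible couplings form a convex region of the $(U_{12},V_{12})$ plane, whose boundary passes through the intraspecies point $(U,V)$. Its slope there is exactly $-4\langle n_xn_y\rangle/\langle n_x(n_x-1)\rangle$, with $x,y$ neighbors, whenever the single-species energy is differentiable. Throughout the interior of this region, the two species on an $L\times L$ lattice occupy pure domains separated by a wall of order $L$ sites, and an inversion-odd density mode has long-range order. This includes the Mott lobes, where single-site mean-field theory finds no phase ordering. The ordering also occurs with on-site interactions alone.

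## I. Introduction

A weakly interacting binary condensate separates when $U_{12}^2>U_{11}U_{22}$ [1]. In an optical lattice the atoms can be strongly correlated, and dipolar mixtures [2] add interactions between sites. The standard description is the extended two-species Bose-Hubbard model (eTBHM).

Bai *et al.* [3] studied the symmetric eTBHM with Gutzwiller theory on lattices of up to $20\times20$ sites. For $V_{12}=V=0.05U$ and $U_{12}=1.2U$ they found density wave, supersolid and superfluid states in which the species lie side by side. They attributed this ordering to $V_{12}>0$ and found no ordering in the Mott lobes.

For on-site interactions, the threshold $U_{12}=U$ is supported by strong-coupling theory [4], by perturbation theory and numerics in one dimension [5], and by quantum Monte Carlo in two dimensions, which also finds a demixed Mott insulator [6]. Extended models have been treated with density-matrix renormalization [7] and tensor networks [8].

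Exact results are fewer. Eisenberg and Lieb [9] showed that bosons with species-independent forces have a fully polarized ground state. Related positivity arguments determine the spin and degeneracy of lattice ground states [10,11]. These results do not say how two fixed populations are arranged in space. Nor do they decide what happens when $U_{12}-U$ and $V_{12}-V$ have opposite signs. The closest segregation theorem known to us is that of Freericks, Lieb and Ueltschi [12] for the Falicov-Kimball model, which has one static species and one species of free fermions. We follow their strategy of bounding the boundary by the excess energy.

In this work we prove such a bound for two mobile, interacting bosonic species. It needs no energy gap and no knowledge of the single-species phase. It gives macroscopic segregation, together with a miscibility criterion that is sharp near the symmetric point for couplings of either sign.

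Section II describes the model and the characterization of the phases. Section III gives the phase diagram, and Sec. IV the structure of the immiscible phase. We conclude in Sec. V. The appendices contain the proof of the main inequality.

## II. Theory

### A. Extended two-species Bose-Hubbard model Hamiltonian

Let $\Lambda$ be the periodic $L\times L$ lattice, with graph distance $|x-y|$. Let $k=1,2$ label the species and put $n_x=n_x^1+n_x^2$. The Hamiltonian is $H=H_0+W$, where

$$
H_0=J\sum_{\langle xy\rangle,k}(b_x^k-b_y^k)^\dagger(b_x^k-b_y^k)+\frac U2\sum_xn_x(n_x-1)+V\sum_{\langle xy\rangle}n_xn_y-\mu\sum_xn_x, \tag{1}
$$

$$
W=u\sum_xn_x^1n_x^2+v\sum_{\langle xy\rangle}(n_x^1n_y^2+n_x^2n_y^1),\qquad u=U_{12}-U,\quad v=V_{12}-V. \tag{2}
$$

Each bond is counted once, and occupancies are not truncated. Our $\mu$ is the usual chemical potential plus $4J$, so the vacuum threshold is $\mu=0$.

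We fix arbitrary $J,U,\mu>0$ and $V\ge0$, and consider $U_{12},V_{12}\ge0$. Throughout, $L$ is large and $c,C$ denote positive constants independent of $L$.

A subscript $\Omega\subset\Lambda$ restricts an operator to the sites and bonds inside $\Omega$. Thus $N_\Omega$ counts the atoms in $\Omega$. The lowest eigenvalue of $H_{0,\Omega}$ over all atom numbers is $E(\Omega)$, and $E_L=E(\Lambda)$.

### B. Density and species amplitudes

A state with $N=N_1+N_2$ atoms is a function $\Psi(X,\sigma)$ of the positions $X\in\Lambda^N$ and species labels $\sigma$, symmetric under simultaneous permutations. For fixed $\sigma$, the Hamiltonian is a graph Laplacian plus a potential. By the Perron-Frobenius theorem, the ground state of each sector $(N_1,N_2)$ is unique, strictly positive and translation invariant.

Write $\Psi=\psi\xi$, where $\psi(X)\ge0$ and $\sum_\sigma|\xi(X,\sigma)|^2=1$. Then $\psi$ is a single-species wavefunction. Expanding the kinetic energy gives

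$$
\langle H_0\rangle_\Psi=\langle H_0\rangle_\psi+\mathcal D,\qquad 
\mathcal D=J\sum_{\{X,X'\}}\sum_\sigma\psi\psi'\,|\xi-\xi'|^2 . \tag{3}
$$

Here $X$ and $X'$ differ by one hop, and a prime means evaluation at $X'$. In particular, $E(\Omega)$ is attained with one species, as in Ref. [9]. A uniform coherent state gives

$$
E(\Omega)\le-p|\Omega|,\qquad p=\frac{\mu^2}{2U+8V}. \tag{4}
$$

Appendix A shows that there is an energy density $e=e(U,V)$ such that, for squares $B$ of side $\ell$,

$$
|E(B)-e\ell^2|\le C\ell,\qquad |E_L-eL^2|\le CL. \tag{5}
$$

The same bounds hold for $H$, with an energy density $e_2(U_{12},V_{12})\le e$. Both densities are concave, nondecreasing and locally Lipschitz in the indicated couplings.

### C. Characterization of the phases

The *immiscible region* consists of the couplings for which a second species cannot lower the energy density:

$$
\mathcal S=\{(U_{12},V_{12}):e_2(U_{12},V_{12})=e\}.
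$$

The criterion will involve the one-sided derivative

$$
\Gamma(u,v)=\lim_{t\downarrow0}\frac{e(U+2tu,V+2tv)-e(U,V)}{t}. \tag{6}
$$

This change of couplings replaces $H_0$ by $H_0+tG$, where

$$
G=u\sum_xn_x(n_x-1)+2v\sum_{\langle xy\rangle}n_xn_y .
$$

By concavity, $e$ is differentiable for almost every $(U,V)$. At such points,

$$
\Gamma=ug_0+4vg_1,\qquad g_0=\langle n_x(n_x-1)\rangle,\quad g_1=\langle n_xn_y\rangle . \tag{7}
$$

These are the site and bond averages in the exact single-species ground state as $L\to\infty$.

To describe spatial order, tile $\Lambda$ by a rectangular grid of cells with sides between $\ell_0$ and $2\ell_0$. The constant $\ell_0$ is fixed in Appendix B and depends only on $J,U,V,\mu$.

In an occupation configuration, a *bridge* is a walk through adjacent cells whose first cell contains species 1, whose last cell contains species 2, and whose intermediate cells are empty. A single cell containing both species counts as a bridge. The *wall* $I$ is the union of all cells on bridges. Its number of sites $|I|$ is an operator diagonal in the Fock basis.

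A nonempty cell outside $I$ contains one species. An empty cell outside $I$ belongs to an empty cluster bordered by one species. Labeling cells by that species gives a partition

$$
\Lambda=\Omega_1\cup I\cup\Omega_2 .
$$

The domain $\Omega_k$ contains only species $k$, and no bond joins $\Omega_1$ to $\Omega_2$. For the vacuum we set $\Omega_1=\Lambda$.

The order parameters are the modes

$$
M_j=\sum_x\exp(2\pi i\,j\cdot x/L)\,(n_x^1-n_x^2),\qquad j\in\mathbb Z^2 .
$$

For every configuration and every integer $1\le m<L/2$,

$$
N\le\sum_{|j|_\infty<m}|M_j|+4m^{-1/4}\Big(L|I|\sum_xn_x^2\Big)^{1/2}. \tag{8}
$$

To prove this, put $\chi=1_{\Omega_1}-1_{\Omega_2}$. It satisfies $\sum_x|\chi_{x+r}-\chi_x|\le4|r||I|$. Let $\tilde\chi$ be its convolution with the product Fejér kernel of order $m$. Under that probability kernel, $\sin^2(\pi r_i/L)$ has mean $1/(2m)$, so $|r|$ has mean at most $L/\sqrt m$. Hence $\|\chi-\tilde\chi\|_2^2\le8L|I|/\sqrt m$. Now write

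$$
N=\sum_x\tilde\chi_x(n_x^1-n_x^2)+\sum_x(\chi_x-\tilde\chi_x)(n_x^1-n_x^2)+N_I .
$$

The Fourier coefficients of $\tilde\chi$ have modulus at most one and vanish for $|j|_\infty\ge m$, which bounds the first term. Cauchy-Schwarz bounds the other two and gives Eq. (8).

## III. Phase diagram

**Theorem 1.** Let $U+u\ge0$ and $V+v\ge0$.

(a) If $\Gamma(u,v)<0$, then $(U+u,V+v)\notin\mathcal S$.

(b) If $\Gamma(u,v)>0$, there are $\varepsilon_0,c,L_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$ and $L\ge L_0$,

$$
H_0+\varepsilon W-E_L\ \ge\ c\,\varepsilon\,\big(H_0-E_L+|I|\big). \tag{9}
$$

In particular, $(U+\varepsilon u,V+\varepsilon v)\in\mathcal S$, and the two species never occur together in a grand-canonical ground state.

(c) If $u,v\ge0$ are not both zero, Eq. (9) holds with $\varepsilon_0=1$.

Parts (b) and (c) are proved in Appendix C. The essential point is that $\varepsilon_0$ does not depend on $L$, although no gap is assumed and $W$ may have either sign.

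### A. Miscible phase

Take any single-species wavefunction and put every atom in the equal superposition of the two species. Then $\mathcal D=0$ and $\langle W\rangle=\langle G\rangle/4$. The variational principle and concavity give

$$
e_2(U+u,V+v)\le e(U+u/2,V+v/2)\le e+\Gamma(u,v)/4, \tag{10}
$$

which proves (a).

At every point outside $\mathcal S$, Eq. (5) and $H_0\ge E_L$ imply $\langle W\rangle\le-cL^2$ in a grand-canonical ground state. Unlike pairs on equal or neighboring sites therefore have positive density. This is our meaning of miscibility, and it includes interleaved crystals.

### B. Phase boundary

Let $U_c(V_{12})$ be the infimum of the $U_{12}$ with $(U_{12},V_{12})\in\mathcal S$, or $+\infty$ if there is none.

**Corollary.** The function $U_c$ is convex and nonincreasing, and $U_c(V)=U$. If $V>0$ and $e$ is differentiable at $(U,V)$, then $g_0>0$ and

$$
\left.\frac{dU_c}{dV_{12}}\right|_{V_{12}=V}=-\frac{4g_1}{g_0}. \tag{11}
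$$

*Proof.* The set $\mathcal S=\{e_2\ge e\}$ is convex and is preserved by increasing either coupling. It contains $(U,V)$.

We claim that $\Gamma(1,0)>0$. Otherwise, concavity and monotonicity give $e(3U/2,V)=e$. Take $u=U$ and $v=0$, and build the trial state of Eq. (10) from the single-species ground state at $3U/2$. Its energy is at most $E_L+CL$, so Theorem 1(c) gives $\langle|I|\rangle\le CL$. Its species labels are independent, so $\langle|M_j|^2\rangle=N$. Equations (8) and (A1) then give

$$
N\le4m^2\sqrt N+Cm^{-1/4}L^2 .
$$

But $N\ge cL^2$ by Eq. (4) and $H_0\ge-\mu N$. This is a contradiction for large fixed $m$ and $L\to\infty$.

By concavity, $\Gamma(-1,0)\le-\Gamma(1,0)<0$. Part (a) now gives $U_c(V)=U$.

Finally, take $v=\pm1$. For small $\varepsilon$, part (b) gives $U_c(V+\varepsilon v)\le U+\varepsilon u$ whenever $u>-4vg_1/g_0$. Part (a) gives the reverse inequality whenever $u<-4vg_1/g_0$. This proves Eq. (11). ∎

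Coherent-state mean-field theory has $g_0=g_1$ and slope $-4$. Correlations can change this value greatly. As an illustration only, second-order perturbation theory in the unit-filling Mott lobe gives $g_1\simeq1$ and $g_0\simeq16J^2/(U-V)^2$. For $J=0.01U$, $V=0.05U$ and $U_{12}=1.2U$, this estimate makes $\Gamma$ negative once $V-V_{12}$ exceeds about $10^{-4}U$. The single-site Gutzwiller state has $g_0=0$ in that lobe, consistent with the random pattern found in Ref. [3].

## IV. Immiscible phase

Let $N$ be the atom number of a single-species ground state $\psi_0$ of $H_0$ at the given $\mu$. Equations (4) and (A1) give $cL^2\le N\le CL^2$. Fix $\alpha>0$, and take $N_1+N_2=N$ with $N_1,N_2\ge\alpha N$. Let $E(N_1,N_2)$ be the lowest eigenvalue of $H$ in this sector.

**Theorem 2.** Suppose that $(U_{12},V_{12})$ is an interior point of $\mathcal S$, or is one of the points covered by Eq. (9). The ground state of the sector has the following properties.

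(a) The wall has linear size: $cL\le\langle|I|\rangle\le CL$.

(b) The species avoid each other at all distances small compared with $L$:

$$
\mathrm{Prob}\,(n_x^1n_{x+r}^2\ge1)\le C\,\frac{1+|r|}{L}. \tag{12}
$$

(c) For some $j$ with $0<|j|\le C$, the inversion-odd observable $\operatorname{Im}M_j$ has long-range order:

$$
\langle(\operatorname{Im}M_j)^2\rangle\ge cL^4 . \tag{13}
$$

(d) The total occupancies are distributed exactly as in a single-species state of energy at most $E_L+CL$.

At the points covered by Eq. (9), the wall also has positive line tension:

$$
cL\le E(N_1,N_2)-E_L\le CL. \tag{14}
$$

In particular, all these conclusions hold for $V_{12}=V\ge0$ and any $U_{12}>U$.

### A. Wall energy

We first construct a trial state. Given $X$, order the atoms cyclically by column, in uniformly random order within each column. Assign species 1 to a uniformly chosen cyclic interval of $N_1$ atoms. Let $\xi(X,\sigma)^2$ be the resulting probability of $\sigma$, and take $\Psi=\psi_0\xi$.

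The atoms in columns $a$ and $a+1$ form a block of some length $\nu_a$ in the cyclic order. An end of the interval falls inside this block with probability at most $2\nu_a/N$. If neither end does, the block contains one species, and a hop between its two columns leaves the assignment unchanged. For such a hop,

$$
\sum_\sigma(\xi-\xi')^2\le\sum_\sigma|\xi^2-\xi'^2|\le4\nu_a/N .
$$

There are $\nu_a$ such hops. Hops within a column do not change $\xi$. The same probability bounds the chance that a given pair in the block is unlike. Hence

$$
\mathcal D+|\langle W\rangle|\le\frac CN\sum_a\Big\langle\nu_a^2+\nu_a\sum_{x\in\text{columns }a,a+1}n_x^2\Big\rangle_{\psi_0}\le CL .
$$

The last step uses $\langle n_x^3\rangle_{\psi_0}\le C$, proved in Appendix C 1. By Eq. (3), $E(N_1,N_2)\le E_L+CL$.

For an interior point of $\mathcal S$, write $H=(1-t)H'+tH''$ with $t>0$ small. Here $H''$ has fixed $u,v>0$, and $H'$ has couplings in $\mathcal S$. Equation (5) gives $H'\ge E_L-CL$. Theorem 1(c), applied to $H''$, then gives

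$$
H-E_L\ge c\,(H_0-E_L+|I|)-CL .
$$

This bound also holds at the points covered by Eq. (9). In the sector ground state it yields

$$
\langle|I|\rangle\le CL,\qquad\langle H_0\rangle\le E_L+CL. \tag{15}
$$

Equation (3) now gives (d). The energy bound also gives $\langle\sum_xn_x^2\rangle\le CL^2$.

Since $|M_0|\le(1-2\alpha)N$, Eq. (8) with $m=1$ implies $2\alpha N\le CL(L\langle|I|\rangle)^{1/2}$. This completes (a). Inserting (a) into Eq. (9) gives the lower bound in Eq. (14).

### B. Phase ordering

Every path between unlike atoms meets $I$. At most $(1+|r|)|I|$ translates of a fixed shortest path from $0$ to $r$ meet $I$. Translation invariance and Eq. (15) give (b).

Next choose $m$ large and independent of $L$, so that the expectation of the last term of Eq. (8) is at most $\alpha N$. Then

$$
\sum_{0<|j|_\infty<m}\langle|M_j|\rangle\ge\alpha N ,
$$

and one of these modes has $\langle|M_j|^2\rangle\ge cL^4$. Translation invariance gives $\langle M_j^2\rangle=0$, so its real and imaginary parts have equal mean squares. This proves (c). ∎

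### C. Side-by-side order in elongated lattices

The proof of Eq. (9) uses only translation invariance and boxes of fixed size. It therefore holds on an $L'\times L$ torus, uniformly in $L'\ge L$. With columns of length $L$, the trial state above costs at most $CL'L^2/N\le CL$. At the points covered by Eq. (9), it follows that $\langle|I|\rangle\le CL$, however large $L'$ is.

On average, all but $CL$ of the $L'$ columns then lie entirely in one domain. Each passage from a column in $\Omega_1$ to a column in $\Omega_2$ uses at least $L$ wall sites. For $L'\gg L$, the species thus form side-by-side slabs whose expected number is bounded.

### D. Dipolar tail and finite tilt angle

Add to $H_0$ any even, species-independent pair potential with $0\le\tilde V(r)\le C|r|^{-3}$. This includes equal dipoles tilted by an angle $\theta$ with $\sin^2\theta\le1/3$. Theorem 1 remains valid, as does Theorem 2 at the points covered by Eq. (9).

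Indeed, the new terms are nonnegative and may be dropped wherever bond terms are dropped. They change the value of $p$ and add a summable tail to the potential difference in Appendix C 4. They also replace the cost $C\ell$ of cutting out a box by $C\ell\ln\ell$. Appendices B and C need only that this cost is $o(\ell^2)$. The trial estimate of Sec. IV A is unchanged.

## V. Conclusions

The symmetric eTBHM has a convex immiscible region, and its ground states segregate macroscopically throughout the interior of that region. Near the symmetric point, miscibility is decided by the sign of $(U_{12}-U)g_0+4(V_{12}-V)g_1$, with exact single-species correlations. The phase ordering found in Ref. [3] therefore survives quantum fluctuations and the thermodynamic limit. It extends to the Mott lobes and does not require $V_{12}>0$.

The results are for zero temperature and for equal hoppings and intraspecies couplings. They do not determine the optimal shape of the wall, or which single-species phase fills the domains.

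## Appendix A: Local energy estimates

Let $R$ count the sites that have both species within distance $6\ell_0$. Let $K$ be either $H_\Omega$, or $H-\lambda R$ on $\Lambda$ with $0\le\lambda\le1$, and let $E_K$ be its lowest eigenvalue. For a vector $\Theta$ with finitely many atoms, put

$$
\|\Theta\|_K^2=\|\Theta\|^2+\langle\Theta,(K-E_K)\Theta\rangle .
$$

The constants below are uniform for bounded nonnegative couplings with $U$ bounded away from zero. They involve $\ell_0$ only when $R$ is present.

*Occupancies.* At every site,

$$
\langle\Theta,n_x^2\Theta\rangle\le C\|\Theta\|_K^2 . \tag{A1}
$$

Let $x$ attain the maximum $A$ of the left side. Trace out this site and replace it by the vacuum. This removes an on-site energy of at least $Un_x^2/4-Cn_x$. Each adjacent bond term, which is nonnegative, becomes $Jn_y$. The operator $R$ changes by a bounded amount. The new state has energy at least $E_K\|\Theta\|^2$, so

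$$
UA/4\le C\sqrt A\,\|\Theta\|+C\|\Theta\|_K^2 .
$$

This gives Eq. (A1).

*Cutting.* Each bond term is bounded by $C(n_x^2+n_y^2)$. Partition $\Omega$ into sets $\Omega^{(i)}$. Use the restrictions of the ground state of $\Omega$ as trial states for the parts, and the product of their ground states as a trial state for $\Omega$. Equation (A1) gives

$$
\Big|E(\Omega)-\sum_iE(\Omega^{(i)})\Big|\le C\,(\text{number of cut bonds}). \tag{A2}
$$

Tiling a square of side $\ell\ell'$ in two ways shows that the energies per site of squares of sides $\ell$ and $\ell'$ differ by at most $C/\ell+C/\ell'$. Cutting the torus open costs at most $CL$. This proves Eq. (5), and the argument for $H$ is identical. Equation (A1) also gives the local Lipschitz property.

*Replacing a square.* Let $K=H_0+\varepsilon(W-\kappa R)$ with $0<\varepsilon,\kappa\le1$. For any square $B$ of side $\ell\le L/2$,

$$
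\langle\Theta,[H_{0,B}-E(B)]\Theta\rangle\le C(\ell+\varepsilon\ell^2)\|\Theta\|_K^2 . \tag{A3}
$$

To see this, replace the state in $B$ by a ground state of $H_{0,B}$. The energy inside $B$ falls by the left side. By Eq. (A1), the boundary bonds change by at most $C\ell\|\Theta\|_K^2$, and the perturbation by at most $C\varepsilon\ell^2\|\Theta\|_K^2$. The total cannot fall below $E_K\|\Theta\|^2$.

## Appendix B: Energy of empty walls

The species could avoid contact by leaving an empty layer between them. We show that this costs energy. For sufficiently large fixed $\ell_0$,

$$
|I|\le C\,(H_0-E_L+R). \tag{B1}
$$

Let $S$ be the set of wall cells and $P_S$ the projection onto a given value of $S$. For adjacent cells $B,B'$, let $\Pi$ project onto the event that at least one of them is in $S$.

A hop between $B$ and $B'$ preserves this event. Consider the two cells together with all cells reachable from them through empty intermediate cells other than $B,B'$. This collection does not depend on the contents of $B$ and $B'$. When $B\cup B'$ is nonempty, the event occurs exactly when the collection contains both species, and the hop does not change that. Moreover, if the event fails, all bridges avoid $B$ and $B'$ before and after the hop, so $S$ is unchanged.

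Let $T\ge0$ be the sum of the bond terms of $H_0$ between $B$ and $B'$. It follows that $T$ commutes with $\Pi$. Hence $T\ge T(1-\Pi)$, and $T(1-\Pi)$ commutes with every $P_S$. Making this replacement for every adjacent pair gives

$$
H_0\ge\sum_SP_S\Big(H_{0,\Lambda\setminus I}+\sum_{B\in S}H_{0,B}\Big)P_S .
$$

Let $S_0$ be the set of empty cells in $S$. Each has energy $0\ge E(B)+p\ell_0^2$. Equation (A2) therefore gives

$$
H_0-E_L\ge p\ell_0^2|S_0|-C\ell_0|S| .
$$

A nonempty cell of $S$ is an end of a bridge. Either it borders a cell of $S_0$, or its sites have both species within distance $6\ell_0$. Thus $|S|\le5|S_0|+R$. Choose $\ell_0$ with $p\ell_0^2\ge10C\ell_0$ and use $|I|\le4\ell_0^2|S|$. This proves Eq. (B1).

## Appendix C: Stability analysis of the single-species ground states

Assume that $\Gamma(u,v)>0$, or that $u,v\ge0$ are not both zero. We show that there are $\kappa,\varepsilon_1>0$, independent of large $L$, such that

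$$
K=H_0+\varepsilon(W-\kappa R)\ge E_L\qquad(0<\varepsilon\le\varepsilon_1). \tag{C1}
$$

For $\varepsilon\le\varepsilon_1/2$, averaging $H_0$ with $H_0+2\varepsilon W$ then gives

$$
H_0+\varepsilon W-E_L\ge\tfrac12(H_0-E_L)+\varepsilon\kappa R .
$$

Together with Eq. (B1), this is Eq. (9). When $W\ge0$, monotonicity extends it to $\varepsilon\le1$ with a smaller $c$.

On single-species states $K=H_0$. If Eq. (C1) fails, $K$ therefore has a ground state $\Psi>0$ in a sector with $N_1,N_2\ge1$, and $E_K<E_L$. We will show that $\langle W-\kappa R\rangle>0$ in this state, which contradicts $H_0\ge E_L$.

Write $P=\Psi^2$ for its probability distribution, and $\langle F;\mathcal F\rangle=\langle F1_{\mathcal F}\rangle$ for an event $\mathcal F$. Constants are independent of $L$ and of $\varepsilon,\kappa\in(0,1]$.

For every real function $F(X,\sigma)$, symmetric or not, the eigenvalue equation gives the standard ground-state identity

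$$
\langle F\Psi,(K-E_K)F\Psi\rangle=J\sum_{\{X,X'\},\sigma}\Psi\Psi'(F-F')^2\le\frac J2\langle|\nabla F|^2\rangle . \tag{C2}
$$

Here $|\nabla F|^2=\sum_{X'}(F-F')^2$ is summed over all single hops. Our use of weights in this identity follows the method of Agmon [13].

### 1. A weight for local mixing

Define

$$
s_k(z)=\sum_x2^{-|x-z|}n_x^k,\qquad s=s_1+s_2,\qquad q=\min(s_1,s_2),
$$

with $z=0$ unless indicated. Put $Z=\langle q\rangle>0$. This number may be arbitrarily small, so every error must be bounded relative to $Z$.

A hop of an atom of species $k$ from $x$ changes $\ln s_k$ by at most $2\cdot2^{-|x|}/s_k$. The absolute changes, summed over all hops, are thus at most 8. The same holds for $\ln(1+s)$. Consequently $f_a=\sqrt q\,(1+s)^a$ satisfies $|\nabla f_a|^2\le C_af_a^2$.

Equations (C2) and (A1) give $\langle f_a^2n_x^2\rangle\le C_a\langle f_a^2\rangle$ for all $x$. Since $s^2\le C\sum_x2^{-|x|}n_x^2$, it follows that $\langle f_{a+1}^2\rangle\le C_a\langle f_a^2\rangle$. Therefore

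$$
\langle qn_x^2\rangle\le CZ\quad\text{for all }x,\qquad\langle q(1+s)^2\rangle\le CZ . \tag{C3}
$$

The same induction, with $q$ replaced by 1 and $K$ by $H_0$, bounds every moment of $n_x$ in $\psi_0$.

For $|r|\le1$ we have $n_z^1n_{z+r}^2\le2q(z)s(z)$. At a site counted by $R$ we have $q(z)\ge2^{-6\ell_0}$. Hence

$$
\langle n_z^1n_{z+r}^2\rangle\le CZ,\qquad\langle R\rangle\le CZL^2 . \tag{C4}
$$

### 2. Atypical squares have small weight

If $\Gamma(u,v)>0$, the Lipschitz property lets us fix $\eta>0$ with $\Gamma(u-\eta,v)>0$. Let $\tilde W$ and $\tilde G$ be $W$ and $G$ with $u$ replaced by $u-\eta$.

Let $B$ be any square of large side $\ell$. Take $Y=N_B$ or, when $\Gamma>0$, $Y=\tilde G_B$. There are fixed $t,\gamma>0$ such that

$$
H_{0,B}-E(B)\ge t\,(2\gamma\ell^2-Y). \tag{C5}
$$

For $N_B$, this follows from $H_{0,B}\ge-\mu N_B$ and Eq. (4). For $\tilde G_B$, apply Eqs. (5) and (6) to the species-independent Hamiltonian $H_{0,B}+t\tilde G_B$ with $t$ small.

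Let $\phi$ equal 1 for $Y\le0$, equal 0 for $Y\ge\gamma\ell^2$, and be linear in $Y$ between these values. For one hop, $(\phi-\phi')^2\le|Y-Y'|/(\gamma\ell^2)$. Summing over hops gives

$$
|\nabla\phi|^2\le C\ell^{-2}\sum_{\operatorname{dist}(x,B)\le3}n_x^2 .
$$

By Eqs. (C2) and (C3), $\Theta=\sqrt q\,\phi\,\Psi$ has $\|\Theta\|_K^2\le CZ$. Equations (C5) and (A3) then give $t\gamma\ell^2\|\Theta\|^2\le C(\ell+\varepsilon\ell^2)Z$. Thus

$$
\langle q;\,Y\le0\rangle\le C(\ell^{-1}+\varepsilon)Z . \tag{C6}
$$

### 3. Both species occur in a fixed square

Fix a square $B_1\ni0$ of side $\ell_1$ so large, and take $\varepsilon$ so small, that $\langle q;N_{B_1}=0\rangle\le Z/4$. Put $\delta=2^{-2\ell_1-8}$ and consider the event $\{N_{B_1}\ge1,\ q<\delta\}$.

On this event one of the $s_k$, say $s_1$, is at least $2^{-2\ell_1}$. Then $s_2=q<\delta$, so all atoms of species 2 are at distance greater than 8 from the origin. Each of them is four steps closer to one of the four points $z=(\pm4,0),(0,\pm4)$. At these points $s_1(z)\ge16\delta>s_2(z)$. Therefore

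$$
\sum_zq(z)\ge16\,q(0)
$$

on the event. Since $\langle q(z)\rangle=Z$, the event contributes at most $Z/4$ to $\langle q\rangle$. We conclude that $\langle q;q\ge\delta\rangle\ge Z/2$.

Let $\mathcal A(B,n)$ be the event that $B$ contains both species and $N_B\le n$. By Eq. (C3) and Markov's inequality, we can fix a centered square $B_0$ and then an integer $n_*$ such that each of the events

$$
\sum_{x\notin B_0}2^{-|x|}n_x\ge\delta,\qquad N_{B_0}>n_*
$$

contributes at most $Z/8$ to $\langle q\rangle$. Thus $\langle q;\mathcal A(B_0,n_*)\rangle\ge Z/4$. Cauchy-Schwarz and $\langle q^2\rangle\le CZ$ give

$$
P(\mathcal A(B_0,n_*))\ge cZ . \tag{C7}
$$

### 4. Comparison of neighboring configurations

Fix neighbors $x,y$, and let $X^{i\to y}$ be $X$ with atom $i$ moved to $y$. We claim that

$$
\Big\langle q\sum_{i:\,x_i=x}\frac{\Psi(X,\sigma)}{\Psi(X^{i\to y},\sigma)}\Big\rangle\le CZ . \tag{C8}
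$$

Put $F_i=1_{\{x_i=x\}}\sqrt q$. The bounds of Appendix C 1 give

$$
\sum_i|\nabla F_i|^2\le Cq\sum_{|z-x|\le1}n_z .
$$

The expectations of $K-E_K$ in the vectors $F_i\Psi$ therefore sum to at most $CZ$.

Translate the $i$th coordinate of $F_i\Psi$ by $y-x$, and call the result $\Theta_i$. This preserves the norm and the kinetic energy. The potential changes by at most $C\sum_{|z-x|\le2}n_z$. By Eq. (C3),

$$
\sum_i\langle\Theta_i,(K-E_K)\Theta_i\rangle\le CZ .
$$

Now use the equality in Eq. (C2) with $F=\Theta_i/\Psi$, and keep only the hops of atom $i$ between $x$ and $y$. Each contributes $Jq(X,\sigma)\Psi(X,\sigma)^3/\Psi(X^{i\to y},\sigma)$. This proves Eq. (C8).

Fix a square $B\ni0$ of side $\ell$ and an integer $n$, and put $\mathcal A=\mathcal A(B,n)$. Constants $C_*$ may depend on $\ell$ and $n$. Hops inside $B$ preserve $\mathcal A$, and $q\ge2^{-2\ell}$ on $\mathcal A$. Hence

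$$
P(\mathcal A)\le C_*Z,\qquad\sum_{\mathcal A}\ \sum_{\text{hops in }B}\frac{\Psi^3}{\Psi'}\le C_*Z . \tag{C9}
$$

For $\mathcal F\subset\mathcal A$, let $\mathcal F^+$ consist of the configurations within one such hop of $\mathcal F$. Apply Hölder's inequality to $\Psi^2=(\Psi^3/\Psi')^{2/3}(\Psi'^2)^{1/3}$, summed over hops that end in $\mathcal F$. Each configuration has at most $4n$ hops, so

$$
P(\mathcal F^+)/Z\le C_*\,[P(\mathcal F)/Z]^{1/3} . \tag{C10}
$$

Any rearrangement of the atoms in $B$ takes at most $h=2\ell n$ hops. For $|r|\le1$, start with $\mathcal F=\mathcal A(B_0,n_*)\cap\{n_0^1n_r^2\ge1\}$. After $h$ enlargements it becomes all of $\mathcal A(B_0,n_*)$. Equations (C7) and (C10) therefore give a fixed $c_1>0$ with

$$
\langle n_0^1n_r^2\rangle\ge c_1Z\qquad(|r|\le1). \tag{C11}
$$

If $u,v\ge0$ are not both zero, this gives $\langle W\rangle\ge cZL^2$. By Eq. (C4), a small fixed $\kappa$ makes $\langle W-\kappa R\rangle>0$. This completes the proof of Theorem 1(c).

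### 5. Local exchange of the species

We now assume $\Gamma>0$. We show that the species are almost randomly distributed over the atoms in a fixed square. The idea is that of the one-block estimate in hydrodynamic limits [14], here with errors relative to $Z$.

Since $E_K\le E_L$, Eqs. (3) and (C4) give $\mathcal D\le C\varepsilon ZL^2$. By translation invariance, the hops across any one bond contribute at most $C\varepsilon Z$. Also,

$$
\psi\psi'(\xi-\xi')^2=\Psi\Psi'\,\frac{(\xi-\xi')^2}{\xi\xi'}\ge\Psi\Psi'\ln^2\frac{\xi}{\xi'} .
$$

Cauchy-Schwarz and Eq. (C9) now give

$$
\sum_{\mathcal A}\ \sum_{\text{hops in }B}\Psi^2\,\Big|\ln\frac\xi{\xi'}\Big|\le C_*\sqrt\varepsilon\,Z .
$$

Call a configuration in $\mathcal A$ bad if some hop in $B$ has $|\ln(\xi/\xi')|>\varepsilon^{1/4}$. The bad configurations have probability at most $C_*\varepsilon^{1/4}Z$. By Eq. (C10), those within $h$ hops of a bad configuration have probability $o(1)Z$. Here $o(1)\to0$ as $\varepsilon\to0$ at fixed $\ell$ and $n$, uniformly in $L$ and $\kappa$.

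For every other configuration in $\mathcal A$, permuting the positions of the atoms in $B$ changes $\ln\xi$ by at most $h\varepsilon^{1/4}$. It leaves $\psi$ unchanged. Let $\bar P$ be the average of $P$ over these permutations. On these configurations, $\bar P\ge\exp(-2h\varepsilon^{1/4})P$. Since $P$ and $\bar P$ give $\mathcal A$ the same mass,

$$
\sum_{\mathcal A}|P-\bar P|=o(1)Z . \tag{C12}
$$

### 6. Completion of the proof

Take $n=\ell^3$ and $\mathcal G=\{\tilde G_B>0,\ N_B\le n\}$. On $\mathcal A$, the permutation average of $\tilde W_B$ is

$$
\frac{N_B^1N_B^2}{N_B(N_B-1)}\,\tilde G_B ,
$$

which is positive on $\mathcal G\cap\mathcal A$. On $\mathcal G\setminus\mathcal A$ we have $\tilde W_B=0$. Since $|\tilde W_B|\le C_*$ on $\mathcal A$, Eq. (C12) gives

$$
\langle\tilde W_B;\mathcal G\rangle\ge-o(1)Z .
$$

Equations (C3) and (C6), with translation invariance, give $\langle q(z);\mathcal G^c\rangle\le C(\ell^{-1}+\varepsilon)Z$ for every $z$. Use $|\tilde W_B|\le C\sum_{z\in B}q(z)s(z)$, Cauchy-Schwarz and Eq. (C3) to obtain

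$$
\langle|\tilde W_B|;\mathcal G^c\rangle\le C\ell^2(\ell^{-1}+\varepsilon)^{1/2}Z ,
$$

with $C$ independent of $\ell$.

By Eq. (C4), $\langle\tilde W_B\rangle$ differs from $\ell^2\langle\tilde W\rangle/L^2$ by at most $C\ell Z$. Since $W=\tilde W+\eta\sum_xn_x^1n_x^2$, Eq. (C11) yields

$$
\frac{\langle W-\kappa R\rangle}{ZL^2}\ge\eta c_1-C\kappa-C(\ell^{-1}+\varepsilon)^{1/2}-o(1).
$$

Choose $\kappa$ small, then $\ell$ large, and then $\varepsilon_1$ small. The right side is positive for all $\varepsilon\le\varepsilon_1$, as soon as $L$ is large compared with the fixed squares. This is the required contradiction. It proves Eq. (C1) and Theorem 1(b). ∎
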